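\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newcommand{\Pro}{\noindent{\em Proof. }}
\newcommand{\Rem}{\noindent{\em Remark. }}
\newcommand{\g}{\mathbf g}
\newcommand{\h}{\mathbf h}
\newcommand{\m}{\mathbf m}
\newcommand{\kk}{\mathbf k}
\newcommand{\p}{\mathbf p}
\newcommand{\cc}{\mathbf c}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\nn}{\mathbf n}
\newcommand{\rr}{\mathbf r}
\newcommand{\z}{\mathbf z}
\newcommand{\ttt}{\mathbf t}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathbb O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}

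\title{Bol loops as sections in semi-simple Lie groups\\ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the connected differentiable Bol loops whose left translations
topologically generate a semi-simple Lie group $G$, with no bound on the
dimension. If $G$ is simple, then up to isotopisms and coverings the loop is
$G$ itself, a Bruck loop of hyperbolic type, or one of five loops given by
triality. Three of these five are Moufang loops; the other two, of dimensions
$15$ and $28$, appear to be new. In general the loops correspond precisely to
certain transitive groups of two-sided translations of a semi-simple group.
We also correct and complete the known list for $\dim G\le 9$.
\end{abstract}

\section{Introduction}

A connected differentiable Bol loop is the image $S$ of a section
$G/H\to G$ in a Lie group such that $rsr\in S$ for all $r,s\in S$
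(cf.\ \cite{MS}, \cite{NS}). The set $S$ is an affine symmetric space.
Local Bol loops are plentiful, and the difficulty is to decide which of them
are global. Figula \cite{F} studied this question for semi-simple groups of
dimension at most $9$. Her list consists of direct products of Bruck loops of
hyperbolic type and of Scheerer extensions of Lie groups by such loops.
G.~P.~Nagy \cite{N} then constructed a Bol loop from every exact
factorization of a group, and observed that the Iwasawa decomposition of
$PSL_2(\RR)$ gives a loop missing from that list. In this paper we remove the
bound on the dimension and find all the missing loops.

\medskip
We pass to universal coverings throughout. By Lemma~\ref{shape} the group and
the section then have the shape
\begin{equation}\label{GS}
\begin{split}
G&=G_1\times\dots\times G_n\times R\times R\times G_0,\\
S&=S_1\times\dots\times S_n\times\{(x,x^{-1});\ x\in R\}\times G_0 .
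\end{split}
\end{equation}
Here all groups are simply connected, $G_1,\dots,G_n$ have simple Lie
algebras ($n\ge0$), the groups $R$ and $G_0$ are semi-simple or trivial, and
$S_i=\{g\tau_i(g)^{-1};\ g\in G_i\}$ for an involutory automorphism
$\tau_i\ne1$ of $G_i$. We call $(G,H,S)$ a {\em Bol triple} if $H$ is a closed
connected subgroup and the multiplication $S\times H\to G$ is a
diffeomorphism. Classifying the loops means determining the Bol triples.

We call the following pairs $(\g_i,\tau_i)$ {\em basic}. In the first row
$\tau_i$ is a Cartan involution. In the other rows $\omega$ is the triality
automorphism defined in Section~\ref{sec:basic}.

\begin{center}
\begin{tabular}{lllcl}
$\g_i$ & fixed algebra $\g_i^+$ & $\h_i$ & $\dim S_i$ & loop\\ \hline
non-compact & $\kk$ & $\kk$ & $\dim\g_i/\kk$ & hyperbolic Bruck\\
$\so(8)$ & $\so(7)$ & $\omega(\g_i^+)$ & $7$ & Moufang\\
$\so(4,4)$ & $\so(3,4)$ & $\omega(\g_i^+)$ & $7$ & Moufang\\
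$\so(8,\CC)$ & $\so(7,\CC)$ & $\omega(\g_i^+)$ & $14$ & Moufang\\
$\so(4,4)$ & $\so(3)\oplus\so(1,4)$ & $\omega(\g_i^+)$ & $15$ & not Moufang\\
$\so(8,\CC)$ & $\so(7,1)$ & $\omega(\g_i^+)$ & $28$ & not Moufang
\end{tabular}
\end{center}

\noindent
A subalgebra of $\g_i$, or the corresponding connected subgroup, is
{\em standard} if it is conjugate to $\alpha(\h_i)$ for an automorphism
$\alpha$ commuting with $\tau_i$. Each row yields a Bol loop
(Section~\ref{sec:basic}), which we call a {\em basic loop}.

Finally we fix a real Chevalley involution $\iota$ of $R$. This is an
involutory automorphism such that $\iota(X)$ is conjugate under $R$ to $-X$
for every semi-simple element $X$ of the Lie algebra $\rr$ of $R$. It exists by
\cite{Ad}, Theorem 1.2. We let $G$ act on the manifold $R$ by
\begin{equation}\label{action}
(g_1,\dots,g_n,r_1,r_2,g_0)\cdot x=\iota(r_1)\,x\,r_2^{-1}.
\end{equation}

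\medskip
\noindent
{\bf Main Theorem} {\it Let $G$ and $S$ be as in \eqref{GS} and let $H$ be a
closed connected subgroup of $G$.

\smallskip\noindent
{\rm I.} The triple $(G,H,S)$ is a Bol triple if and only if the following two
conditions hold.
\begin{itemize}
\item[\rm(A)] Every pair $(\g_i,\tau_i)$, $1\le i\le n$, is basic.
\item[\rm(B)] The group $H$ is transitive on $R$ under \eqref{action}, and the
projection to $G_1\times\dots\times G_n$ maps the stabilizer of $1\in R$ in
$H$ isomorphically onto a direct product of standard subgroups of the $G_i$.
\end{itemize}

\noindent
{\rm II.} If $R$ is trivial, which is always so when no two simple factors of
$G$ are isomorphic, then up to isotopisms the loops are precisely the Scheerer
extensions of $G_0$ by direct products of basic loops. If $G$ is simple, then
the loop is the group $G$ or is isotopic to a basic loop.

\smallskip\noindent
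{\rm III.} Let $\dim G\le9$ and let the Lie algebra of $H$ contain no non-zero
ideal of that of $G$. Let $\Sigma$ be the universal covering of $SL_2(\RR)$,
with Iwasawa decomposition $\Sigma=KB$, $\dim K=1$, $\dim B=2$. Then the loops
are, up to isotopisms, the following:
\begin{itemize}
\item[\rm a)] the Scheerer extensions of $G_0$ by direct products of Bruck
loops of hyperbolic type, where $G_0$ or the product may be trivial;
\item[\rm b)] the $3$-dimensional loop $\mathcal N$ with $G=R\times R$,
$R=\Sigma$ and $H=K\times B$;
\item[\rm c)] the direct product of $\mathcal N$ with the hyperbolic plane
loop, and the Scheerer extensions of $\Sigma$ or $SU(2)$ by $\mathcal N$;
\item[\rm d)] the two $6$-dimensional loops with $G=R\times R\times G_0$,
$R=G_0\in\{\Sigma,SU(2)\}$ and $H=\{(x,1,x);\ x\in R\}$;
\item[\rm e)] the $5$-dimensional loop with $G=G_1\times R\times R$,
$G_1=R=\Sigma$, $\tau_1$ the Cartan involution and
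$H=\{(x,x,k);\ x\in\Sigma,\ k\in K\}$.
\end{itemize}}

\medskip
Case a) corresponds to the list in \cite{F}, and $\mathcal N$ covers
Example~III of \cite{N}. Case d) with $R=SU(2)$ shows that Proposition~4 of
\cite{F}, on compact groups, also needs correction. The construction behind e)
works in general. It gives, for instance, a compact simple non-Moufang Bol loop
of dimension $35$ (Proposition~\ref{cube}).

For non-trivial $R$, part I reduces the classification to a condition on
transitive subgroups. We do not enumerate these subgroups in dimensions above
$9$. For $n=0$ condition (B) says that $H$ is simply transitive on $R$, and by
Nagy's construction every exact factorization of $R$ into two closed connected
subgroups occurs here. For compact groups, sections were studied by Scheerer
\cite{Sch} and loops in \cite{NS}, Section 16; our proof does not use these
results.

\medskip
The starting point is that a sharply transitive set acts properly. This lets us
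replace the set $\{(x,x^{-1})\}$ by the subgroup $\{(x,\iota(x))\}$ and factor
it out. For the remaining factors, topology forces $H$ to contain a large
compact subgroup, and the rest is linear algebra. The properness arguments and
the rank argument in Proposition~\ref{projection} are modelled on the theory
of Clifford--Klein forms, in particular on Kobayashi \cite{Ko}. The proper
actions behind the last two rows of the table are known in that theory: they
are the actions of $Sp(1,1)$ on $SO(4,4)/SO(3,4)$ and of $Spin(1,7)$ on
$SO(8,\CC)/SO(7,\CC)$ (cf.\ \cite{Ku}, \cite{KY}). I have not found the
corresponding loops in the literature.

\section{Basic notions and tools}

A loop $L$ is a Bol loop if its left translations $\lambda_a:y\mapsto ay$ have
the property that each $\lambda_a\lambda_b\lambda_a$ is a left translation.
Let $L$ be connected and differentiable. We use the following facts
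(cf.\ \cite{MS}; \cite{NS}, Sections 1 and 6; \cite{F}, Section 2). The left
translations topologically generate a connected Lie group and form a closed
submanifold of it. The group is diffeomorphic, by multiplication, to the
product of this submanifold and the stabilizer of $e\in L$. The tangent space
$\m$ of the submanifold at $1$ generates the Lie algebra $\g$ and satisfies
$[[\m,\m],\m]\subseteq\m$, and $\exp\m$ consists of left translations.

Let $G$ be the universal covering of this group. Let $S$ and $H$ be the
components through $1$ of the preimages of the set of left translations and of
the stabilizer. Then $S\times H\to G$ is a diffeomorphism, $rsr\in S$ for
$r,s\in S$, and $G/H$ carries the universal covering loop of $L$.

\begin{Lemma}\label{shape}
If $\g$ is semi-simple, then $G$ and $S$ have the shape \eqref{GS}.
\end{Lemma}

\Pro We have $\g=\m+[\m,\m]$. The subspace $\g_0=\m\cap[\m,\m]$ is invariant
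under $\operatorname{ad}\m$, so it is an ideal. Let $\g'$ be the complementary
ideal and $\m'=\m\cap\g'$. Then $\m=\m'\oplus\g_0$ and
$\g'=\m'\oplus[\m',\m']$. Hence $\m'$ is the $(-1)$-eigenspace of an involutory
automorphism $\tau$ of $\g'$. Since $\m'$ generates $\g'$, no simple ideal is
fixed elementwise. Let $\g_1,\dots,\g_n$ be the $\tau$-invariant simple ideals.
The others form an ideal $\rr\oplus\rr$ on which $\tau(X,Y)=(Y,X)$.

The set described in \eqref{GS} is $\{g\tau(g)^{-1};\ g\in G'\}\times G_0$. It
is the orbit of $1$ under the group generated by the maps
$s\mapsto\exp(X)\,s\exp(X)$, $X\in\m$, so it is contained in $S$. Its first
factor is a component of the closed submanifold $\{g;\ \tau(g)=g^{-1}\}$. Thus
it is closed and has dimension $\dim\m$, and so it equals $S$. \qed

\medskip
We call a submanifold $T\subseteq G$ {\em sharply transitive} on $G/H$ if
$t\mapsto tx$ is a diffeomorphism $T\to G/H$ for every $x\in G/H$. In a Bol
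triple $S$ is sharply transitive, because $t\,sH=s^{-1}(sts)H$ and
$t\mapsto sts$ is a diffeomorphism of $S$. In particular
\begin{equation}\label{local}
\g=\m\oplus\Ad_g\h\qquad\text{for all }g\in G .
\end{equation}
Every Bol triple defines a simply connected differentiable Bol loop on $G/H$ by
$sH\ast yH=syH$, $s\in S$. Its left translations generate the factor group of
$G$ by the largest normal subgroup contained in $H$. Replacing $H$ by a
conjugate gives a Bol triple with an isotopic loop. The loops covered by $G/H$
are realized on the spaces $G/\Gamma H$, where $\Gamma$ is a central subgroup
of $G$ contained in $S$.

If $(G',H',S')$ is a Bol triple and $\varphi:H'\to G_0$ is a Lie group
homomorphism, then $G'\times G_0$, the graph of $\varphi$ and $S'\times G_0$
form a Bol triple. Its loop is a {\em Scheerer extension} of $G_0$ by the loop
$G'/H'$.

The next lemma applies to $S$, and to products of the sets $S_i$ with closed
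connected subgroups of the other factors.

\begin{Lemma}\label{criterion}
Let $H$ be a closed connected subgroup of a simply connected Lie group $G$.
Let $T\ni1$ be a closed connected submanifold with $\dim T=\dim G/H$ and
tangent space $\ttt$ at $1$. Assume that $\exp\ttt\subseteq T$ and that every
point of $T$ is a product $ab$ with $aTb=T$. Then $T$ is sharply transitive on
$G/H$ if and only if
\begin{itemize}
\item[\rm i)] $T\cap DHD$ is relatively compact for every compact
$D\subseteq G$, and
\item[\rm ii)] no non-zero $X\in\ttt$ with $\exp\RR X$ relatively compact is
conjugate to an element of $\h$.
\end{itemize}
\end{Lemma}

\Pro If $T$ is sharply transitive, then ii) is clear. Moreover
$(t,x)\mapsto(tx,x)$ is a diffeomorphism $T\times G/H\to G/H\times G/H$. It is
therefore proper, which gives i).

Conversely assume i) and ii). If $X\in\ttt\cap\Ad_g\h$, then
$\exp\RR X\subseteq T\cap gHg^{-1}$ is relatively compact, so $X=0$. Thus
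$t\mapsto tx$ has bijective differential at $1$ for every $x$. Using the maps
$t\mapsto atb$ we get the same at every point of $T$. By i) the map
$t\mapsto tx$ is proper. Hence it is a covering of the simply connected
manifold $G/H$. \qed

\medskip
Let a group $\Gamma$ act linearly on a finite-dimensional space $V$. A subspace
$F$ is a {\em universal complement} of a subspace $W$ if $V=F\oplus\gamma W$
for all $\gamma\in\Gamma$.

\begin{Lemma}\label{complement}
Let $F$ be a universal complement of $W$.
\begin{itemize}
\item[\rm i)] If $\Gamma$ preserves a non-degenerate symmetric bilinear form,
then $F^\perp$ is a universal complement of $W^\perp$.
\item[\rm ii)] If $\Gamma=\Gamma_1\times\Gamma'$ acts componentwise on
$V=V_1\oplus V'$ and $W=W_1\oplus W'$, then
$\pr_1\bigl(F\cap(V_1\oplus W')\bigr)$ is a universal complement of $W_1$ in
$V_1$.
\end{itemize}
\end{Lemma}

\Pro For i) take orthogonal complements. For ii) intersect the decomposition
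$V=F\oplus(\gamma_1W_1\oplus W')$ with $V_1\oplus W'$ and factor out $W'$. \qed

\medskip
We fix some notation (cf.\ \cite{He}, \cite{OV}). Given an involution $\tau$ of
$\g$, we choose a Cartan involution $\theta$ commuting with it; on compact
factors $\theta=1$. We write $\g=\kk\oplus\p$ and $\kk=\cc\oplus\z$, where
$\cc=[\kk,\kk]$ and $\z$ is the centre of $\kk$. In the simply connected group
$G$ the subgroup belonging to $\kk$ is $K=K_c\times\exp\z$, and $K_c$ is a
maximal compact subgroup of $G$. Superscripts $\pm$ denote the eigenspaces of
$\tau$. Orthogonality refers to the Killing form. Two elements of $\kk$, or two
elements of $\p$, are conjugate under $G$ only if they are conjugate under $K$.
By Mostow \cite{Mo1} the map $(k,X,Y)\mapsto k\exp X\exp Y$ is a diffeomorphism
$K\times\p^-\times\p^+\to G$. Hence $G/G^\tau$ is a vector bundle over
$K/K^\tau$, and
\begin{equation}\label{mostow}
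\{g\tau(g)^{-1};\ g\in G\}\subseteq K\exp(\p^-)K .
\end{equation}

\section{Loops of hyperbolic type and loops given by triality}\label{sec:basic}

If $\g$ is simple and non-compact and $\tau=\theta$, then $S=\exp\p$ and
$(G,K,S)$ is a Bol triple by the Cartan decomposition. Its loop is the Bruck
loop of hyperbolic type (cf.\ \cite{F}, Theorem 8).

Now let $\OO$ be the algebra of real division, real split or complex octonions,
with norm $N$. Let $\g=\so(\OO,N)$, regarded as a real Lie algebra. For pure
octonions $a$ let $l_a$ and $r_a$ be the left and right multiplications. Then
$\g=\operatorname{Der}\OO\oplus\{l_a\}\oplus\{r_a\}$. The triality automorphism
$\omega$ is the identity on $\operatorname{Der}\OO$ and permutes
\[
l_a\mapsto r_a\mapsto -l_a-r_a\mapsto l_a
\]
(cf.\ \cite{SV}, Chapter 3). Let $\kappa$ be the involution of $\g$ induced by
$x\mapsto\bar x$. Its fixed algebra $\g^\kappa$ is the annihilator of
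$1\in\OO$, its $(-1)$-eigenspace is $\{l_a+r_a\}$, and
$\kappa\omega\kappa=\omega^{-1}$.

We take the Cartan involution $\theta$ induced by the following automorphism of
the real algebra $\OO$. In the division case it is the identity. In the split
case it is $1$ on a quaternion division subalgebra and $-1$ on its orthogonal
complement. In the complex case it is complex conjugation. Then $\theta$
commutes with $\kappa$ and $\omega$. The involutions $\tau=\kappa$ give rows
two to four of the table, and $\tau=\kappa\theta$ gives the last two rows. In
all five cases $\g^-$ is an irreducible $\g^+$-module. So standard subalgebras
are maximal, as they also are in the first row.

\begin{Theo}\label{triality}
Let $G$ be the simply connected group with Lie algebra $\so(\OO,N)$, let
$\tau\in\{\kappa,\kappa\theta\}$ and $S=\{g\tau(g)^{-1};\ g\in G\}$. If $H$ is
the connected subgroup with Lie algebra $\omega(\g^+)$, then $(G,H,S)$ is a Bol
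triple.
\end{Theo}

\Pro The subgroup $H$ is closed, being the identity component of the fixed
group of $\omega\tau\omega^{-1}$, and $\dim S=\dim G/H$. We have
$l_a^2=r_a^2=-N(a)$. So a non-zero semi-simple $l_a$ or $r_a$ is invertible and
is not conjugate to an element of $\g^\kappa$. The automorphisms
$\omega^{\pm1}$ carry the $(-1)$-eigenspace of $\kappa$ to $\{l_a\}$ and
$\{r_a\}$. Now $\kk^\pm$ are the $(\pm1)$-eigenspaces of $\kappa$ in $\kk$, and
$\p^\pm$ are its eigenspaces in $\p$, in one order or the other. It follows that
\begin{equation}\label{disjoint}
\kk^-\cap\Ad_G\,\omega(\kk^+)=0,\qquad \p^-\cap\Ad_G\,\omega(\p^+)=0 .
\end{equation}

We check the conditions of Lemma~\ref{criterion}. Let $X\in\g^-$ generate a
relatively compact group. Together with $\tau$ this group has a fixed point in
$G/K$. The fixed points of $\tau$ form the set $\exp(\p^+)K$, so $X$ is
conjugate to an element of $\kk^-$. An element of $\h$ generating a relatively
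compact group is conjugate to an element of $\omega(\kk^+)$. Hence the first
relation in \eqref{disjoint} gives ii).

Since $\kk$ is semi-simple, $K$ is compact and $G$ is a finite covering of a
linear group. For two $\theta$-invariant closed connected subgroups $H,H'$,
Kobayashi's criterion (\cite{Ko}, Theorem 4.1) says that $H'\cap DHD$ is
compact for all compact $D$ if and only if $\h'\cap\p$ meets
$\Ad_K(\h\cap\p)$ only in $0$. Take $\h'=\kk^+\oplus\p^-$. Then
\eqref{mostow} and the second relation in \eqref{disjoint} give i). \qed

\medskip
\Rem For $\tau=\kappa$ the automorphism $\omega\kappa$ carries $(\m,\h)$ to
$(\{l_a\},\g^\kappa)$. So we obtain the Moufang loop of octonions of norm $1$.
The two loops with $\tau=\kappa\theta\neq\kappa$ are not Moufang, since a
simple real Malcev algebra which is not a Lie algebra has dimension $7$ or $14$
(cf.\ \cite{Kuz}). They are not of hyperbolic type, since they are homotopy
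equivalent to $S^3$ and $S^7$ respectively.

In all five cases $H$ contains a subgroup of index $2$ of the centre $Z$ of
$G$, namely the fixed group of $\omega\tau\omega^{-1}$ in $Z$. Also
$\Gamma=\{z\tau(z)^{-1};\ z\in Z\}\subseteq S$ has order $2$. The left
translations of the loop $G/\Gamma H$ therefore generate the abstractly simple
group $G/Z$, and this loop is simple.

\section{Bol loops corresponding to simple Lie groups and their products}
\label{sec:simple}

In this section $(G,H,S)$ is a Bol triple in which $R$ and $G_0$ are trivial.
Thus $G=G_1\times\dots\times G_n$, $\tau=(\tau_1,\dots,\tau_n)$ and
$\m=\g^-=\kk^-\oplus\p^-$. An index $i$ refers to the $i$-th factor, and a
prime to the sum of the other factors. Since $G$ is diffeomorphic to
$S\times H$, the group $H$ is simply connected. After a conjugation we may
assume that a maximal compact subgroup $U$ of $H$ lies in $K_c$. Let $\uu$ be
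its Lie algebra and $\uu^\perp$ the orthogonal complement of $\uu$ in $\cc$.

\begin{Lemma}\label{top}
With respect to $K$, the space $\uu^\perp$ is a universal complement of
$\cc^+$ in $\cc$.
\end{Lemma}

\Pro The manifolds $G$, $H$ and $S\cong G/G^\tau$ are homotopy equivalent to
the closed manifolds $K_c$, $U$ and $K_c/K_c^\tau$. Comparing the top degrees
of the homology modulo $2$ of $G$ and $S\times H$ gives
$\dim\cc=\dim\cc^-+\dim\uu$. By \eqref{local}, $\uu$ is a universal complement
of $\cc^-$. Now apply Lemma~\ref{complement}~i). \qed

\begin{Lemma}\label{compact}
If $\nn$ is a $\tau$-invariant simple ideal of $\cc$ with $\nn^-\ne0$, then
$\nn\cong\so(8)$ and $\nn^+\cong\so(7)$.
\end{Lemma}

\Pro By Lemmas \ref{top} and \ref{complement} there is a subspace
$F\subseteq\nn$ of dimension $\dim\nn^-$ no non-zero element of which is
conjugate into $\nn^+$. So $\nn^+$ contains no Cartan subalgebra of $\nn$.
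Hence $\tau$ is outer on $\nn$, and $\nn$ has type $A_l$ ($l\geq2$), $E_6$ or
$D_l$ ($l\ge4$).

Consider the types $A_l$ and $E_6$. Choose a $\tau$-invariant Cartan subalgebra
$\ttt$ with a $\tau$-invariant Weyl chamber. On $\ttt$ we have $\tau=-w_0$,
where $w_0$ is the longest element of the Weyl group. Let $\hat X$ be the
conjugate of $X\in\nn$ in the closed chamber. Then
$\widehat{-X}=\tau(\hat X)$, so $X\mapsto\hat X-\tau(\hat X)$ is a continuous
odd map $F\to\ttt^-$. As $\nn^-$ generates $\nn$, it is not abelian, and
$\dim F>\dim\ttt^-$. By the Borsuk--Ulam theorem there is a non-zero $X\in F$
with $\hat X\in\ttt^+$. This is a contradiction.

For type $D_l$ we may assume $\nn=\so(2l)$ and $\nn^+=\so(a)\oplus\so(b)$ with
$a,b$ odd. Every singular matrix in $\nn$ is conjugate into $\nn^+$, so the
non-zero elements of $F$ are invertible. For each unit vector $v$ the map
$F\to v^\perp$, $X\mapsto Xv$, is therefore injective. Hence $ab\le a+b-1$,
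which means $a=1$ or $b=1$. Then $\dim F=2l-1$ and $F$ parallelizes the sphere
$S^{2l-1}$. Only $S^1$, $S^3$ and $S^7$ are parallelizable \cite{BM}, so
$l=4$. \qed

\medskip
In particular every compact factor gives the second row of the table.

\begin{Lemma}\label{list}
Let $\g_i$ be non-compact and $\tau_i\ne\theta_i$. Up to isomorphism, and up to
replacing $\tau_i$ by $\tau_i\theta_i$, one of the following holds.
\begin{itemize}
\item[\rm a)] $\g_i=\so(a,b)$ with $\max(a,b)\ge3$, and $\tau_i$ is induced by
$(A,B)\in O(a)\times O(b)$. Here $a\in\{2,4,8\}$, $A$ is a reflection, and $B$
is the identity or a reflection.
\item[\rm b)] $\g_i$ is $\so(d,d)$ with $d\ge3$, or $\su(d,d)$ or $\spp(d,d)$
with $d\ge2$. On $\p_i$, the space of real, complex or quaternionic
$d\times d$ matrices, $\tau_i$ acts by $X\mapsto X^*$, or in the complex case
possibly by $X\mapsto X^t$.
\item[\rm c)] $\g_i=\sll_8(\RR)$ and $\tau_i$ is the conjugation by a
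reflection.
\item[\rm d)] $\g_i=\so(8,\CC)$ and $\tau_i=\kappa$.
\end{itemize}
\end{Lemma}

\Pro First, $\g_i\not\cong\sll_2(\RR)$. Otherwise $\m_i$ is a plane containing
$\kk_i$, and every element of $\g_i$ can be rotated into it. But $\m_i$ has a
non-zero universal complement, by \eqref{local} and Lemma~\ref{complement}~ii).

We use Cartan's list of real simple Lie algebras and their automorphism groups
(cf.\ \cite{He}, Chapter X; \cite{OV}). Since $\p_i$ is an irreducible
$\kk_i$-module, an involution which is trivial on $\kk_i$ is $1$ or $\theta_i$.
Suppose that $\tau_i$ is trivial on $\cc_i$. Then $\g_i$ is Hermitian and
$\tau_i=-1$ on $\z_i$, so $\p_i^+$ is a real form of the complex
$\cc_i$-module $\p_i$. The modules in question are $\CC^a\otimes\CC^b$,
$S^2\CC^d$, $\Lambda^2\CC^d$, $\CC^b$, $\CC^{16}$ and $\CC^{27}$. They have a
real form only when $\g_i\cong\so(2,b)$.

If $\tau_i$ is not trivial on $\cc_i$, then by Lemma~\ref{compact} it
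interchanges two simple ideals of $\cc_i$, or $\cc_i$ has an ideal $\so(8)$.
This leaves $\so(a,b)$, $\su(d,d)$, $\spp(d,d)$, $\sll_8(\RR)$, $\so(8,\CC)$
and the split form of type $G_2$. The last one is excluded, because all its
automorphisms are inner and so cannot interchange the ideals of $\kk_i$.

For $(a,b)\ne(4,4)$ the automorphisms of $\so(a,b)$ commuting with $\theta_i$
come from $O(a)\times O(b)$ and, if $a=b$, from the exchange of the two
factors. If $\tau_i$ comes from $(A,B)$, then Lemma~\ref{compact} shows that,
up to sign, each of $A,B$ is the identity or a reflection in dimension $2$, $4$
or $8$. This gives a).

For $\so(4,4)$ the outer automorphism group is the full symmetric group on the
four simple ideals of $\kk_i$. By Lemma~\ref{compact}, $\tau_i$ is trivial on
each ideal which it preserves. So its restriction to $\kk_i$ is determined up
to conjugacy by the cycle type of the permutation, and we again get a).

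An involution exchanging the two factors for $\so(d,d)$, $\su(d,d)$ or
$\spp(d,d)$ acts on $\p_i$ by $X\mapsto kX^*l$ or $X\mapsto kX^tl$ with unitary
$k,l$. The equation $\tau_i^2=1$ allows us to conjugate it to the form b), up
to sign. Finally, for $\sll_8(\RR)$ and $\so(8,\CC)$ we have
$\kk_i^+\cong\so(7)$, which gives c) and d). \qed

\begin{Lemma}\label{stable}
A conjugate of $\h$ is invariant under $\theta$.
\end{Lemma}

\Pro We first show that $\h$ lies in no proper parabolic subalgebra. Otherwise
some $\pr_i(\h)$ lies in the parabolic subalgebra defined by an element
$0\ne X\in\p_i$. Its intersection with $\kk_i$ is the centralizer of $X$. Thus
$[\uu,X]=0$, and so $[X,\p_i]\cap\cc\subseteq\uu^\perp$. By Lemma~\ref{top} we
get a contradiction as soon as we find a non-zero element of
$[X,\p_i]\cap\cc$ which is conjugate into $\kk^+$. For this purpose we may
replace $X$ by a conjugate.

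Let $\tau_i=\theta_i$ and $\g_i\not\cong\sll_2(\RR)$. The dimension of
$[X,\p_i]$ equals that of the orbit $\Ad_KX$, which is at least $2$. Since
$\dim\z_i\le1$ and $\kk_i^+=\kk_i$, the required element exists.

In the cases a) and b) of Lemma~\ref{list} the bracket of two matrices in
$\p_i$ is
\[
[X,Y]=(XY^*-YX^*,\ X^*Y-Y^*X).
\]
We may assume that $X$ is real diagonal with entries $x_1>0,x_2,\dots$. Put
$E=E_{12}-E_{21}$. In case b), and in case a) with $a,b\ge3$, we may assume
$x_2\ge0$. Then $[X,E]=(x_1+x_2)(-E,E)$. In case b) the element $(-E,E)$ is
conjugate to $(E,E)\in\kk_i^+$. In case a) it is conjugate into
$\so(a-1)\oplus\so(b-1)\subseteq\kk_i^+$. In the rest of case a) we may assume,
after transposing, that the matrices have at most two rows and at least three
columns. Then $[X,E_{13}]=x_1(0,E_{13}-E_{31})$ lies in $\cc_i$ and is
conjugate into $\kk_i^+$. In case c) the space $[X,\p_i]$ contains a matrix of
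rank $2$. In case d) it contains a conjugate of a non-zero multiple of a coroot
of $\so(8)$, which has rank $4$. Both matrices are conjugate into $\so(7)$.

There remains $\g_i=\sll_2(\RR)$ with $\tau_i=\theta_i$, where we argue
differently. The group $G_i=\exp(\p_i)\pr_i(H)$ is transitive on the line which
covers the circle of rays in $\RR^2$. The connected group $\pr_i(H)$ fixes a
point of this line. But $\exp\p_i$ moves each point by less than $\pi/2$,
because a positive definite matrix turns every ray by an acute angle. This is a
contradiction.

Now let $\bar\h$ be the Lie algebra of the Zariski closure of $\Ad H$. It lies
in no proper parabolic subalgebra either. A real algebraic subgroup with
non-trivial unipotent radical lies in a proper parabolic subgroup \cite{BT}, so
the closure is reductive. By \cite{Mo2} we may then assume, after a
conjugation, that $\bar\h$ is $\theta$-invariant. Its centre lies in $\kk$,
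since the centralizer of a non-zero element of $\p$ lies in a proper parabolic
subalgebra. As $[\bar\h,\bar\h]\subseteq\h\subseteq\bar\h$, the algebra $\h$ is
$\theta$-invariant. \qed

\medskip
From now on $\h=\kk_H\oplus\p_H$ with $\kk_H\subseteq\kk$ and
$\p_H\subseteq\p$. Since $H$ is simply connected, we can take
$\uu=[\kk_H,\kk_H]$. By \eqref{local}, $\kk_H$ and $\p_H$ are universal
complements of $\kk^-$ in $\kk$ and of $\p^-$ in $\p$, with respect to $K$.

\begin{Prop}\label{projection}
Every pair $(\g_i,\tau_i)$ is basic, and $\pr_i(\h)$ contains a standard
subalgebra.
\end{Prop}

\Pro If $\tau_i=\theta_i$, then $\kk_i^-=0$ and hence $\pr_i(\kk_H)=\kk_i$.
Assume $\tau_i\ne\theta_i$ and put
\[
F_i=\pr_i\bigl(\p_H\cap(\p_i\oplus(\p')^-)\bigr),\qquad
\uu_i=\pr_i\bigl(\uu\cap(\cc_i\oplus(\cc')^+)\bigr).
\]
Then $\uu_i$ is a subalgebra, $[\uu_i,F_i]\subseteq F_i$ and
$\uu_i\oplus F_i\subseteq\pr_i(\h)$. By Lemma~\ref{complement}, $F_i$ is a
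universal complement of $\p_i^-$ in $\p_i$, and $F_i^\perp$ is one of $\p_i^+$.

\smallskip
{\em Step 1.} Let $\g_i$ be non-compact. Both $\p_i^+$ and $\p_i^-$ are
non-zero, so $0\ne F_i\ne\p_i$. Every element of $\p_i$ is conjugate into any
given maximal abelian subspace. Therefore neither $\p_i^+$ nor $\p_i^-$
contains a maximal abelian subspace of $\p_i$.

In the cases b) and c) of Lemma~\ref{list} the real diagonal matrices in $\p_i$
form such a subspace and lie in one eigenspace of $\tau_i$. In suitable bases
the same holds in case a) if $B$ is a reflection, or if $B=1$ and $b<a$. So the
factors with $\tau_i\ne\theta_i$ are $\so(8)$, $\so(8,\CC)$, and $\so(a,b)$ with
\[
a\in\{2,4,8\},\qquad b\ge\max(a,3),\qquad \kk_i^+=\so(a-1)\oplus\so(b).
\]

\smallskip
{\em Step 2.} For every factor $j$, the space $\cc_j^-$ is now zero or consists
of matrices of rank at most $2$ in $\so(4)$ or $\so(8)$. Hence every element of
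$\cc_j^-$ is conjugate into $\cc_j^+$. Let $Z$ lie in the orthogonal complement
$\uu_i^\perp$ of $\uu_i$ in $\cc_i$. By the definition of $\uu_i$ there is an
$M\in(\cc')^-$ with $Z+M\in\uu^\perp$. If $Z$ is conjugate into $\cc_i^+$, then
$Z+M$ is conjugate into $\cc^+$, and $Z=0$ by Lemma~\ref{top}. Thus
\begin{equation}\label{star}
\text{no non-zero element of $\uu_i^\perp$ is conjugate into $\cc_i^+$.}
\end{equation}

We need one more observation. Let $a\in\{4,8\}$ and let $\vv\subseteq\so(a)$ be
a subalgebra such that all non-zero elements of $\vv^\perp$ are invertible. As
in Lemma~\ref{compact}, the codimension of $\vv$ is at most $a-1$. Also $\vv$
annihilates no non-zero vector, for otherwise $\vv^\perp$ would contain
matrices of rank $2$. For $a=4$ it follows that $\vv$ contains a simple ideal
of $\so(4)$. For $a=8$ the only proper subalgebras of codimension at most $7$
are the three conjugacy classes of subalgebras isomorphic to $\so(7)$. So $\vv$
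contains a subalgebra $\spin(7)$ which is irreducible on $\RR^8$. These form
two classes, interchanged by a reflection, and their centralizer in $\so(8)$ is
zero.

\smallskip
{\em Step 3.} Let $\g_i=\so(a,b)$, so that $\p_i=\RR^a\otimes\RR^b$. By
\eqref{star}, $\uu_i$ projects onto $\so(b)$. Note that $\RR^b$ is an
absolutely irreducible $\so(b)$-module.

If $a=2$, then $\uu_i=\so(b)$. Hence $F_i=v\otimes\RR^b$ for a vector
$v\in\RR^2$. This space is conjugate under $SO(2)$ to $\p_i^-$, a
contradiction.

If $a\in\{4,8\}$, put $\vv=\uu_i\cap\so(a)$. Its orthogonal complement in
$\so(a)$ is the projection of $\uu_i^\perp$, so by \eqref{star} the observation
applies to $\vv$. For $a=8$ the ideal of $\uu_i$ complementary to $\vv$
commutes with $\spin(7)$, and therefore equals $\so(b)$. Then $\p_i$ is
irreducible under $\uu_i$, contrary to $0\ne F_i\ne\p_i$.

Let $a=4$ and write $\so(4)=\nn_1\oplus\nn_2$ with $\nn_1\subseteq\vv$. Then
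$\uu_i$ contains $\nn_1$ and the graph of a homomorphism
$\psi:\so(b)\to\nn_2$. If $\psi=0$, then $\p_i$ is again irreducible under
$\uu_i$. Hence $\psi\neq0$ and $b=4$. Writing $\so(b)=\nn_3\oplus\nn_4$ with
$\nn_4=\ker\psi$, we obtain
\begin{equation}\label{diag}
\uu_i\supseteq\nn_1\oplus\operatorname{diag}(\nn_2,\nn_3)\oplus\nn_4 .
\end{equation}

\smallskip
{\em Step 4.} We have shown that $(\g_i,\tau_i)$ is one of the five pairs of
Theorem~\ref{triality}. We claim that $\uu_i\supseteq\omega(\kk_i^+)$ after
applying an element of $\Ad K_i$ and an automorphism commuting with $\tau_i$
and $\theta_i$.

If $\kk_i=\so(8)$, this follows from \eqref{star} and the observation, since
$\tau_i$ interchanges the two classes of $\spin(7)$. For $\so(4,4)$ the
involution $\kappa$ transposes $\nn_1$ and $\nn_2$, while $\omega$ permutes the
four ideals in a $3$-cycle inverted by $\kappa$. So $\omega(\kk_i^+)$ has the
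form \eqref{diag}, up to the transpositions $\nn_1\leftrightarrow\nn_2$ and
$\nn_3\leftrightarrow\nn_4$. These are induced by reflections commuting with
$\tau_i$ and $\theta_i$, and any two diagonals are conjugate. The claim
follows.

For $\g_i=\so(8)$ we are done. Otherwise
$\p_i=\omega(\p_i^+)\oplus\omega(\p_i^-)$ is the sum of two irreducible
$\omega(\kk_i^+)$-modules. Their dimensions are $7$ and $21$, or $4$ and $12$,
in some order. As $F_i$ is a submodule of dimension $\dim\p_i^+$, it equals
$\omega(\p_i^+)$. Thus $\pr_i(\h)\supseteq\omega(\g_i^+)$. \qed

\begin{Theo}\label{product}
Let $R$ and $G_0$ be trivial. Then $(G,H,S)$ is a Bol triple if and only if all
pairs $(\g_i,\tau_i)$ are basic and $H$ is a direct product of standard
subgroups.
\end{Theo}

\Pro The conditions are sufficient by Section~\ref{sec:basic}. Conversely, let
$(G,H,S)$ be a Bol triple with $\theta(\h)=\h$. Standard subalgebras are
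maximal and have dimension $\dim\g_i^+$. By Proposition~\ref{projection} each
$\pr_i(\h)$ is standard or equal to $\g_i$. Let $\g_*$ be the sum of the
factors with $\pr_i(\h)=\g_i$. If $\g_*=0$, then $\h$ is contained in a direct
sum of standard subalgebras, and equality holds because $\dim\h=\dim\g^+$.

Assume $\g_*\ne0$ and put $\h_*=\h\cap\g_*$. The projection of $\h$ to the
other factors has dimension at most $\dim\g^+-\dim\g_*^+$. So
$\dim\h_*\ge\dim\g_*^+$, and by \eqref{local} $\h_*$ is a universal complement
of $\g_*^-$ in $\g_*$. In particular its projection to each factor $\g_i$ of
$\g_*$ is non-zero. Since $\h_*$ is an ideal of $\h$, this projection is
$\g_i$. Hence $\h_*$ is a direct sum of diagonally embedded simple algebras.

None of these is a factor $\g_i$, because $\h\cap\m=0$. So there are $i\ne j$
such that $\h_*$ projects onto the graph of an isomorphism
$\varphi:\g_i\to\g_j$, and $\varphi\theta_i=\theta_j\varphi$. The elements
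$(Z,-\varphi(Z))$ lie in $\h_*^\perp$, which is a universal complement of
$\g_*^+$. We therefore get a contradiction from any non-zero $Z\in\kk_i$ such
that $Z$ is conjugate into $\kk_i^+$ and $-\varphi(Z)$ is conjugate into
$\kk_j^+$.

If one of the two involutions, say $\tau_j$, is a Cartan involution, take any
non-zero $Z\in\kk_i^+$. Otherwise $\kk_i$ is $\so(8)$ or
$\so(4)\oplus\so(4)$. In the first case let $Z$ be a non-zero multiple of a
coroot. In the second case let $Z$ have components of the same non-zero length
in the four simple ideals. These two properties are preserved by $-\varphi$,
and every element having them is conjugate into the fixed algebra of $\tau$.
\qed

\section{Bol loops corresponding to arbitrary semi-simple Lie groups}

We return to the general situation \eqref{GS}. Put
\begin{gather*}
G_I=G_1\times\dots\times G_n,\qquad S_I=S_1\times\dots\times S_n,\\
Q=\{(x,\iota(x));\ x\in R\}\times G_0 .
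\end{gather*}
Then $Q$ is a closed connected subgroup, and $G_I\times Q$ is the stabilizer of
$1\in R$ under the transitive action \eqref{action} of $G$.

\begin{Lemma}\label{replace}
Let $H$ be a closed connected subgroup of $G$. Then $S$ is sharply transitive
on $G/H$ if and only if $T=S_I\times Q$ is.
\end{Lemma}

\Pro The sets $S$ and $T$ have the same dimension, so it suffices to compare
the conditions of Lemma~\ref{criterion}. If $X\in\rr$ generates a relatively
compact group, then $X$ is semi-simple, and $(X,-X)$ is conjugate to
$(X,\iota(X))$. Hence condition ii) is the same for $S$ and $T$. For condition
i) it is enough to find a compact set $D\subseteq R$ with
$\iota(x)\in Dx^{-1}D$ for all $x\in R$.

Choose a Cartan decomposition $\rr=\kk\oplus\p$ invariant under $\iota$. For
$X$ in $\kk$ or in $\p$ the element $\iota(X)$ is conjugate to $-X$ under $K$.
In particular $\iota=-1$ on $\z$. Let $Z_0$ be the intersection of the centre
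of $R$ with $\exp\z$. It is cocompact in $K$, so $K=Z_0C$ for a compact set
$C\subseteq K$. Write $x=zc\exp X$ with $z\in Z_0$, $c\in C$ and $X\in\p$.
Choose $k\in C$ with $\iota(X)=-\Ad_kX$. Then
\[
\iota(x)=z^{-1}\iota(c)\,k\exp(-X)\,k^{-1}=\iota(c)\,k\;x^{-1}\,c\,k^{-1},
\]
which proves the claim. \qed

\medskip
\noindent
{\em Proof of the Main Theorem.} I. Put $P=G_I\times Q$ and $H_*=H\cap P$. Thus
$H_*$ is the stabilizer of $1\in R$ in $H$.

Let $(G,H,S)$ be a Bol triple. By Lemma~\ref{replace} the set $T\subseteq P$ is
sharply transitive on $G/H$. Hence $G=PH$, which means that $H$ is transitive
on $R$. Moreover $G/H=P/H_*$ is simply connected, so $H_*$ is connected. As $Q$
is a closed subset of $T$, we have $H_*\cap Q=1$, and $QH_*$ is closed in $P$.
Therefore the projection maps $H_*$ isomorphically onto a closed connected
subgroup $H_I$ of $G_I$. So $H_*$ is the graph of a homomorphism
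$\varphi:H_I\to Q$. The multiplication $T\times H_*\to P$ is the map
\begin{equation}\label{graph}
(s,q,h)\mapsto(sh,\ q\varphi(h)),\qquad s\in S_I,\ q\in Q,\ h\in H_I .
\end{equation}
It is a diffeomorphism if and only if $(G_I,H_I,S_I)$ is a Bol triple. Now
Theorem~\ref{product} gives (A) and (B).

Conversely assume (A) and (B). Then $G/H=P/H_*$. Every conjugate of $H_*$ in
$P$ is the graph of a homomorphism from a product of standard subgroups to $Q$.
By Theorem~\ref{product} the map \eqref{graph} is a diffeomorphism for each of
these conjugates. So $T$ is sharply transitive on $G/H$, and by
Lemma~\ref{replace} so is $S$.

\smallskip
II. If $R$ is trivial, then (B) says that $H$ is the graph of a homomorphism
from a product of standard subgroups to $G_0$. This is the definition of a
Scheerer extension. If $G$ is simple, then $G=G_0$ or $G=G_1$.

\smallskip
III. The groups listed satisfy (A) and (B). We show that there are no others.
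The algebras in the last five rows of the table have dimension at least $28$.
So for trivial $R$ we get a). Otherwise $R$ is $\Sigma$ or $SU(2)$, and $G$ has
at most one further factor, of dimension $3$. Let $\kk$ and $\mathbf b$ be the
Lie algebras of $K$ and $B$.

We first determine the subalgebras $\h'\subseteq\rr\oplus\rr$ of simply
transitive groups on $R$. They have dimension $3$, so they are simple or
solvable. The graph of an automorphism of $\rr$ does not act freely, because
every automorphism of $\rr$ fixes a non-zero vector. So a simple $\h'$ is one
of the two factors. If $\h'$ is solvable, then $R=\Sigma$, and up to conjugacy
each projection of $\h'$ lies in $\kk$ or in $\mathbf b$. The group $B\times B$
is not transitive, by the Bruhat decomposition. Hence, up to conjugacy and up
to the exchange of the two factors, which preserves $S$, we have
\[
\h'=\rr\oplus0\qquad\text{or}\qquad\h'=\kk\oplus\mathbf b .
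\]

If $G=R\times R$, the first possibility is an ideal of $\g$, and we get b). If
$G=R\times R\times G_0$, then $\h$ is the graph of a homomorphism
$\varphi:\h'\to\g_0$. For $\h'=\kk\oplus\mathbf b$ we get the Scheerer
extensions in c). For $\h'=\rr\oplus0$ the map $\varphi$ is non-zero, hence an
isomorphism, and we get d).

Finally let $G=G_1\times R\times R$. By (A) and (B) we have $G_1=\Sigma$,
$\tau_1=\theta_1$ and $\dim\h=4$, and we may assume that $\pr_1(\h)$ is $\kk$
or $\g_1$.

If $\pr_1(\h)=\kk$, then by (B) the kernel of $\pr_1$ in $H$ is simply
transitive on $R$. Its Lie algebra is not an ideal of $\g$, so it is
$\kk\oplus\mathbf b$. This algebra is its own normalizer in $\rr\oplus\rr$.
Hence $\h=\kk\oplus\kk\oplus\mathbf b$, which is the direct product in c).

If $\pr_1(\h)=\g_1$, then $\h=\mathbf s\oplus\RR Y$, where
$\mathbf s\cong\sll_2(\RR)$ commutes with $Y\in\rr\oplus\rr$. As
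$\mathbf s\ne\g_1$, it projects onto a factor $\rr$. As it commutes with $Y$,
it projects to zero in the other factor, and $Y$ lies in that other factor. So
we may assume $H=\{(x,x,y);\ x\in\Sigma,\ y\in\exp\RR Y\}$. The stabilizer
$H_*$ projects onto $\iota(\exp\RR Y)$. By (B) the line $\RR Y$ is conjugate to
$\kk$, and we get e). \qed

\medskip
The last example is a special case of a general construction. Here we work
directly with the group generated by the left translations.

\begin{Prop}\label{cube}
Let $L$ be a connected differentiable Bol loop whose set $S$ of left
translations generates a simple Lie group $G$ with trivial centre. Assume that
the stabilizer $H$ of $e\in L$ is not trivial. Then
\[
\hat H=\{(g,g,h);\ g\in G,\ h\in H\},\qquad
\hat S=\{(s,x,x^{-1});\ s\in S,\ x\in G\}
\]
define in $\hat G=G\times G\times G$ a simple non-Moufang differentiable Bol
loop of dimension $\dim L+\dim G$.
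\end{Prop}

\Pro The set $\hat S$ generates $\hat G$ and is closed under
$(r,s)\mapsto rsr$. The equation $(sg,xg,x^{-1}h)=(a,b,c)$ is equivalent to
\[
g=s^{-1}a,\qquad x=bg^{-1},\qquad s\,(ch^{-1}c^{-1})=ab^{-1}c^{-1}.
\]
Since $S$ is sharply transitive on $G/H$, there is a unique solution, and it
depends differentiably on $(a,b,c)$. So we obtain a Bol loop $\hat L$. As
$\hat H$ contains no non-trivial normal subgroup of $\hat G$, its left
translations generate $\hat G$.

Let $N$ be a normal subloop and $M$ the kernel of the action of $\hat G$ on
$\hat L/N$. A left translation $\lambda_a$ lies in $M$ if and only if
$a\in N$. Hence $M=(M\cap\hat S)(M\cap\hat H)$. The group $M$ is a product of
some of the three factors. For each of the six non-trivial proper products one
has $\dim(M\cap\hat S)+\dim(M\cap\hat H)<\dim M$. So $M$ is $1$ or $\hat G$,
and $\hat L$ is simple. It is not Moufang, because the left translations of a
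simple Moufang loop generate a simple group (\cite{N}, Section 2). \qed

\medskip
For the hyperbolic plane loop this gives a simple $5$-dimensional Bol loop with
group $PSL_2(\RR)^3$, covered by the loop e). For the compact Moufang loop on
the real projective $7$-space it gives a compact simple non-Moufang Bol loop of
dimension $35$ with group $PSO(8)^3$.

\end{document}
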